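\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\title{Generic Convex Billiards Are Nowhere Integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the billiard map of a $C^\infty$-generic oval has no nonconstant $C^1$ first integral, either on the whole phase cylinder or on an invariant domain such as an island. This is sharp, since every smooth oval has nonconstant Lipschitz integrals. We also prove that, for a generic convex table of any dimension, no open subset of the phase space is smoothly fibred by invariant Lagrangian tori.
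\end{abstract}

\section{Introduction}

By a table we mean a compact convex body $Q\subset\R^{n+1}$, $n\geq1$, whose boundary is $C^\infty$ and has positive curvature. For $n=1$ we call it an oval. The phase space $M$ is the set of oriented lines which meet the interior of $Q$, and the billiard map $T:M\to M$ reflects each line at the point where it leaves $Q$. This map is a symplectic diffeomorphism of a $2n$-dimensional manifold with finite Liouville measure $m$. For an oval, $M$ is an open cylinder and $T$ is a monotone twist map (see \cite{tab}).

We use the word integral in a wide sense. A first integral is a function $I$, defined on an open set $U\subset M$, such that $T^N(U)=U$ and $I\circ T^N=I$ for some $N\geq1$. Ellipsoids have $n$ independent integrals in involution. Since Poincar\'e, a typical system has been expected to have none. Markus and Meyer \cite{mm} showed that generic Hamiltonian flows are not completely integrable, and Hurley \cite{hur} that generic diffeomorphisms, with no conservation imposed, have no nonconstant smooth invariant function. For Hamiltonian diffeomorphisms of closed surfaces, the generic absence of $C^1$ integrals follows from the closing lemma of Asaoka and Irie \cite{ai}, because $dI$ vanishes at every nondegenerate periodic point.

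These arguments use perturbations which are local in phase space, whereas a deformation of $\partial Q$ acts on all the lines that reach the deformed part. Arnaud \cite{arn} obtained dense periodic points for $C^1$-generic tables, but we know of no such result for smooth ones. The theorems around Birkhoff's conjecture, such as \cite{bia}, \cite{ks} and the recent preprint \cite{oai}, concern foliations by curves which go around the cylinder. Horseshoes exist generically \cite{xz}, \cite{bes}, \cite{bal}. They rule out analytic integrals for ovals, but not smooth ones, which may be constant near the horseshoe. Finally, a generic oval has only countably many periodic orbits \cite{ps}, \cite{dop}, and this rules out an integrable annulus on which the rotation number varies.

This leaves the isochronous regions, where an iterate of $T$ is conjugate to a single irrational rotation. Treschev \cite{tre1}, \cite{tre2} found formal and numerical evidence that they occur in every dimension (see also \cite{wz}). An isochronous annulus contains no periodic orbit at which one could change the curvature, and the shape of its curves is unknown.

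We show here that all these possibilities are exceptional. For a $C^\infty$-generic oval every $C^1$ first integral is locally constant (Theorem \ref{thm:oval}), and $C^1$ cannot be replaced by Lipschitz. For a generic table of any dimension, no open set is smoothly fibred by invariant Lagrangian tori (Theorem \ref{thm:tori}). To our knowledge both statements are new, the first even for $C^\infty$ integrals defined on all of $M$.

The proofs rest on the distribution of impacts along the boundary. If an isochronous region survives all deformations of the table, the impacts of each of its tori must have a bounded density. But impacts pile up wherever the projection of a torus to $\partial Q$ is singular. So the tori would cover $\partial Q$ without singularities, which is impossible.

\section{Integrable Regions}

\subsection{Perturbations of the Table}

We identify a table with its support function $h\in C^\infty(S^n)$. These functions form an open convex set ${\cal C}\subset C^\infty(S^n)$, which is therefore a Baire space. A property is generic if it holds on a residual subset of ${\cal C}$. Functions on $S^n$ are extended to $\R^{n+1}\setminus\{0\}$ with homogeneity one, so the boundary point with outer normal $\nu$ is $\nabla h(\nu)$.

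The space of all oriented lines is
$${\cal L}=\{(v,p)\in\R^{n+1}\times\R^{n+1}:\ |v|=1,\ \langle p,v\rangle=0\},$$
with the symplectic form $\Omega=d\vartheta$, $\vartheta=\langle p,dv\rangle$. The Hamiltonian field of a function $K$ is defined by $i_{X_K}\Omega=-dK$. We write $M_h$ and $T_h$ when the table has to be specified. If we let $T_h$ be the identity outside $M_h$, then $T_h(z)$ is continuous on ${\cal C}\times{\cal L}$, since an almost tangent line is almost unchanged by the reflection.

Suppose that $z=(v,p)\in M$ leaves the table at $x$. We denote by $\pi(z)\in S^n$ the outer normal at $x$, by $\theta(z)\in(0,\frac{\pi}{2}]$ the angle between $v$ and the tangent hyperplane, and by $\xi$ the tangential component of $v$. The coordinates $(x,\xi)$ identify $M$ with the open unit ball bundle of $T^*\partial Q$. In them $\Omega$ is the canonical form up to sign, $m=dx\,d\xi$, and $\pi$ is the bundle projection followed by the Gauss map. If $T(z)=(w,p')$, then
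$$v-w=2\sin\theta\ \pi(z),\qquad x=\nabla h(v-w).$$

Given $q\geq1$ and $\lambda\in C^\infty(S^n)$, put
$$K^\lambda=\sum_{j=0}^{q-1}\,(2\sin\theta\cdot\lambda\circ\pi)\circ T^j .$$
The next lemma uses the support function as a generating function, as in \cite{bm}.

\begin{lemma}\label{lem:var}
Near any compact subset of $M$, and for small $s$, the isotopy $\Phi_s=T^{-q}\circ T^q_{h+s\lambda}$ is generated by a smooth Hamiltonian $K_s$ with $K_0=K^\lambda$. In the $C^\infty$ topology on compact sets, $K_s$ depends continuously on $(s,\lambda)$.
\end{lemma}
\Proof
Let $h_s=h+s\lambda$. Regarding $x$, $w$ and $p'$ as functions of $(s,z)$, we have
$$\langle p',dw\rangle-\langle p,dv\rangle=\langle x,d(w-v)\rangle=-d\,[h_s(v-w)]+\lambda(v-w)\,ds .$$
We add these identities for $q$ successive reflections and differentiate. Since $T^{-q}$ is symplectic, the map $\Phi(s,z)=\Phi_s(z)$ satisfies
$$\Phi^*\Omega-\Omega=dG\wedge ds,\qquad G=\sum_{j=0}^{q-1}\lambda(v_j-v_{j+1}),$$
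where $v_j$ is the direction of $T_{h_s}^j(z)$. Contraction with $\partial_s$ shows that the isotopy is generated by $K_s=G(s,\cdot)\circ\Phi_s^{-1}$. At $s=0$ this is $K^\lambda$, by the homogeneity of $\lambda$. The continuous dependence follows from the implicit function theorem. \qed

We say that $h_k$ tends to $h$ in the direction $\lambda$ if $h_k=h+s_k\lambda_k$, with $s_k\downarrow0$ and $\lambda_k\to\lambda$. Such a sequence can be chosen in any dense subset of ${\cal C}$. We write $T_k=T_{h_k}$, we let $\Phi_{k,s}$ and $K_{k,s}$ be the isotopy and the Hamiltonian associated to $\lambda_k$, and we put $\Phi_k=\Phi_{k,s_k}$. Thus $T_k^q=T^q\circ\Phi_k$, and $K_{k,s}\to K^\lambda$ uniformly in $s\in[0,s_k]$. In particular, if $u_k\to u$ in $C^1$ near a compact set, then on this set
\begin{equation}\label{eq:diff}
\frac{u_k\circ\Phi_k^{-1}-u_k}{s_k}\ \longrightarrow\ -du(X_{K^\lambda})\quad\mbox{uniformly}.
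\end{equation}

We will also need Fort's theorem on semicontinuous maps \cite{for}, in the following form.

\begin{lemma}\label{lem:fort}
Let $Z$ be a compact metric space and let $F\subset{\cal C}\times Z$ be closed. A generic $h$ has the following property. If $(h,\zeta)\in F$ and $h_k\to h$, then there is a sequence $\zeta_k\to\zeta$ with $(h_k,\zeta_k)\in F$ for large $k$.
\end{lemma}
\Proof
Take a countable family of closed balls $V\subset Z$ which contains a neighbourhood basis at every point. By compactness, the set $F_V$ of those $h$ such that $(h,\zeta)\in F$ for some $\zeta\in V$ is closed. Its boundary is nowhere dense. If $h$ lies on none of these boundaries, then it is interior to each $F_V$ that contains it, and this gives the property. \qed

The lemma gives no rate for the convergence of $\zeta_k$. Below we will therefore use exact identities, in which the displacement $\zeta_k-\zeta$ does not have to be compared with $s_k$.

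\subsection{Isochronous Charts}

Let $\T=\R/\Z$, and let $B\subset\R^n$ be an open ball.

\begin{definition}
A chart of period $q$ is a homeomorphism $\Gamma$ from $\T^n\times B$ onto an open subset of $M$ which carries $d\phi\,dJ$ to $m$, such that each $\Gamma(\cdot,J)$ is a $C^1$ immersion and
\begin{equation}\label{eq:chart}
T^q\,\Gamma(\phi,J)=\Gamma(\phi+\omega(J),J)
\end{equation}
for a continuous map $\omega:B\to\T^n$. The chart is isochronous if $\omega$ is constant.
\end{definition}

Given a chart, we denote its tori by $L_J=\Gamma(\T^n\times\{J\})$, and we regard $\phi$ and $J$ as functions on its image. The averages
$$\overline K^\lambda(J)=\int_{\T^n}K^\lambda(\Gamma(\phi,J))\,d\phi=\int_{S^n}\lambda\,d\sigma_J$$
define a positive measure $\sigma_J$ on $S^n$, which is the distribution of the impacts of $L_J$, weighted by $2\sin\theta$. Let $P_{j,J}=\pi\circ T^j\circ\Gamma(\cdot,J)$. Since $\sin\theta$ is bounded below on compact sets, for each $J$ there is $c>0$ such that
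\begin{equation}\label{eq:lower}
\sigma_J\ \geq\ c\,(P_{j,J})_*(d\phi),\qquad 0\leq j<q .
\end{equation}

The next proposition holds for every table.

\begin{prop}\label{prop:key}
For any isochronous chart there is $\lambda\in C^\infty(S^n)$ such that $\overline K^\lambda$ is not an affine function of $J$.
\end{prop}
\Proof
Suppose that all the $\overline K^\lambda$ are affine. Fix $J$ and a ball $B'\subset B$ centred at $J$. Then $\overline K^\lambda(J)$ is the mean of $\overline K^\lambda$ over $B'$. As $T$ preserves $m=dx\,d\xi$, for $\lambda\geq0$ we get
$$\int\lambda\,d\sigma_J\leq\frac{1}{|B'|}\int_M K^\lambda\,dm\leq\frac{2q}{|B'|}\int_M\lambda\circ\pi\,dm\leq C\int_{S^n}\lambda ,$$
with $C$ independent of $\lambda$. So $\sigma_J$ has a bounded density.

If $P_{j,J}$ had a critical point, it would map the ball of radius $\epsilon$ around this point to a set of volume $o(\epsilon^n)$. By (\ref{eq:lower}), the $\sigma_J$-measure of this set is at least a constant times $\epsilon^n$, a contradiction. Hence every $P_{j,J}:\T^n\to S^n$ is a local diffeomorphism, and so a covering. For $n\geq2$ this is absurd, because $S^n$ is simply connected and is not a torus.

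Let $n=1$. Each $T^j(L_J)$ is a simple closed curve which covers the base of the cylinder, so it is the graph of a function $\xi=\xi_{j,J}(x)$. We normalize $x$ to have period one and fix a lift of $T$. Let $g_{j,J}(x)$ be the first coordinate of the image of $(x,\xi_{j,J}(x))$. This is an increasing homeomorphism of $\R$. The composition $g_J=g_{q-1,J}\circ\cdots\circ g_{0,J}$ lifts the map induced by $T^q$ on $L_J$. So it is conjugate to a translation, and its rotation number $\rho(J)$ lies in $\pm\omega+\Z$.

Take $J\neq J'$. The graphs $T^j(L_J)$ and $T^j(L_{J'})$ are disjoint, and their vertical order does not depend on $j$, since $T$ preserves both ends of the cylinder. By the twist property, after exchanging $J$ and $J'$ if necessary, $g_{j,J}<g_{j,J'}$ for all $j$. Hence $g_J<g_{J'}$. In a coordinate in which $g_J(x)=x+\rho(J)$ we have $g_{J'}(x)\geq x+\rho(J)+\epsilon$ for some $\epsilon>0$, and so $\rho(J')>\rho(J)$. Thus $\rho$ is injective on the interval $B$ and takes countably many values, a contradiction. \qed

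\section{Generic Non-integrability}

\subsection{First Integrals of Ovals}

In this subsection $n=1$. We use two known results.

\begin{itemize}
\item[(A)] There is a residual set ${\cal R}_0\subset{\cal C}$ of ovals which have finitely many periodic orbits of each period, all nondegenerate. This is due to Petkov and Stoyanov \cite{ps} and to Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho \cite{dop}. The $C^\infty$ statement in terms of support functions is in \cite[Section 2.3]{xz}.
\item[(B)] An area-preserving homeomorphism of a closed annulus which is isotopic to the identity, and for which two points have different rotation numbers, has a periodic point. This is Franks' form of the Poincar\'e--Birkhoff theorem \cite{fra}.
\end{itemize}

A $C^1$ function on a surface need not satisfy Sard's theorem. So we first have to produce closed level curves.

\begin{lemma}\label{lem:annulus}
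Let $h\in{\cal R}_0$. If $T$ has a $C^1$ first integral which is not locally constant, then it has an isochronous chart with $\omega$ irrational.
\end{lemma}
\Proof
Let $I\circ T^N=I$. We restrict $I$ to the nonempty $T^N$-invariant open set $U$ where $dI\neq0$. Its level sets are $C^1$ one-dimensional manifolds. We orient them and measure their length by the form $d\tau$ with $d\tau(X_I)=1$, which is preserved by $T^N$. By the coarea formula, $m(U)$ is the integral over $c$ of the length of $I^{-1}(c)$. Since $m(U)$ is finite and $I(U)$ is open, some nonempty level set has finite length.

Let $\gamma$ be a component of this level set. Only finitely many components have the same length as $\gamma$, so $T^q(\gamma)=\gamma$ for some multiple $q$ of $N$. If $\gamma$ were an open arc, $T^q$ would be an orientation-preserving isometry of an interval of finite length, hence the identity. This contradicts (A). So $\gamma$ is a circle.

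By the implicit function theorem, the nearby level curves are circles $\gamma_c$ which fill an annulus, and they are $T^q$-invariant. Their length $\ell(c)$ is continuous. Let $\phi=\tau/\ell(c)$, where $\tau$ is measured from a fixed transversal, and let $J$ be a primitive of $\ell(c)$. Then $m=d\tau\,dc=d\phi\,dJ$, and $T^q$ translates $\phi$ on each circle. This gives a chart. By (A), the continuous function $\omega$ takes no rational value, so it is constant. \qed

The angle $\phi$ so obtained is only continuous in the transversal direction. For this reason we will not compute the perturbation of the rotation number curve by curve. We will compute its mean over an annulus, through the classical relation between mean rotation and flux.

Let $a$ be a periodic Lipschitz function on $[0,1]$, and let $b$ be a continuous real lift of a $\T$-valued loop. We define
\begin{equation}\label{eq:st}
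\oint a\,db=a(0)\,(b(1)-b(0))-\int_0^1 b\,da .
\end{equation}
This expression passes to the limit when $a$ and $b$ converge uniformly and the Lipschitz constants of $a$ stay bounded.

\begin{lemma}\label{lem:flux}
Let $A\subset M$ be open and let $\phi:A\to\T$ be continuous. Let $D\subset A$ be a closed annulus bounded by two Lipschitz Jordan curves, and let $\Phi_s$, $0\leq s\leq t$, be an isotopy generated by a smooth Hamiltonian $K_s$, with $\Phi_s(D)\subset A$. Denote by $\delta(z)$ the increment of $\phi$ along the path $s\mapsto\Phi_s(z)$. Then, with $M$ oriented by $\Omega$,
$$\int_D\delta\,dm=\int_0^t\left(\oint_{\Phi_s(\partial D)}K_s\,d\phi\right)ds .$$
\end{lemma}
\Proof
If $\phi$ is smooth, then $d\phi(X_{K_s})\,\Omega=d(K_s\,d\phi)$. The formula follows from the invariance of $\Omega$ and from Green's theorem, which holds for rectifiable Jordan curves. In general, we approximate $\phi$ uniformly on compact sets by smooth maps to $\T$. Both sides converge, the right one by (\ref{eq:st}). \qed

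We now define a residual set ${\cal R}_1\subset{\cal R}_0$ by two more conditions. First, let $O$ run over a countable basis of open sets of ${\cal L}$. The set ${\cal N}_O$ of the ovals which have a nondegenerate periodic point in $O\cap M_h$ is open. We ask that $h$ lie on the boundary of no ${\cal N}_O$.

Second, for each integer $R$ let $Z$ be the set of the loops $\gamma:\T\to{\cal L}$ with $|\gamma|\leq R$ and
$$R^{-1}d(a,b)\leq|\gamma(a)-\gamma(b)|\leq R\,d(a,b)\qquad\mbox{for all }a,b\in\T .$$
It is compact in the uniform topology, and the condition $T_h^q(\gamma(\T))=\gamma(\T)$ defines a closed subset of ${\cal C}\times Z$. We ask that $h$ satisfy the conclusion of Lemma \ref{lem:fort} for all $R$ and $q$.

\begin{prop}\label{prop:affine1}
Let $h\in{\cal R}_1$. For any isochronous chart with $\omega$ irrational, all the functions $\overline K^\lambda$ are affine.
\end{prop}
\Proof
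Fix $\lambda$ and three points $J_0<J_1<J_2$ of $B$. Let $A$ be the image of the chart, and let $A'=\Gamma(\T\times B')$, where $B'\subset B$ is a compact interval with the $J_i$ in its interior. Take $h_k\in{\cal R}_0$ tending to $h$ in the direction $\lambda$. In what follows $k$ is large.

The map $T$ has no periodic point in $A$. So $h$ is outside the closure of ${\cal N}_O$ for every $O\subset A$. Finitely many of these $O$ cover $A'$, and all the periodic points of $T_k$ are nondegenerate. Hence $T_k$ has no periodic point in $A'$.

The loops $\gamma_i=\Gamma(\cdot,J_i)$ are $C^1$ embeddings, so they belong to $Z$ for some $R$. By Lemma \ref{lem:fort}, they are uniform limits of loops $\gamma_{i,k}\in Z$ whose images are $T_k^q$-invariant. These are three disjoint Jordan curves, homotopic in $A'$ to the $\gamma_i$. For $i=1,2$, let $D_{i,k}\subset A'$ be the closed annulus between $\gamma_{i-1,k}$ and $\gamma_{i,k}$. Then $m(D_{i,k})\to J_i-J_{i-1}$. The image of $D_{i,k}$ under $T_k^q$ is a closed annulus in $A$ with the same boundary, so it is $D_{i,k}$ itself.

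On the annulus $D_{1,k}\cup D_{2,k}$ the map $T_k^q$ preserves the area, the orientation and each boundary curve, and it has no periodic point. By (B) and the ergodic theorem, $D_{1,k}$ and $D_{2,k}$ have the same mean rotation number. We may compute these numbers with the angle $\phi$. If $\delta_k$ is the increment of $\phi$ along the isotopy $\Phi_{k,s}$, $0\leq s\leq s_k$, then
$$\phi\circ T_k^q=\phi\circ\Phi_k+\omega=\phi+\delta_k+\omega .$$
Therefore $\delta_k$ has the same mean on $D_{1,k}$ and on $D_{2,k}$.

The curves $\Phi_{k,s}\circ\gamma_{i,k}$ are uniformly Lipschitz and converge uniformly to $\gamma_i$. By (\ref{eq:st}),
$$\oint_{\Phi_{k,s}\circ\gamma_{i,k}}K_{k,s}\,d\phi\ \longrightarrow\ \oint_{\gamma_i}K^\lambda\,d\phi=\overline K^\lambda(J_i),$$
uniformly in $s\in[0,s_k]$. Lemma \ref{lem:flux} now gives
$$\frac{1}{s_k\,m(D_{i,k})}\int_{D_{i,k}}\delta_k\,dm\ \longrightarrow\ \pm\frac{\overline K^\lambda(J_i)-\overline K^\lambda(J_{i-1})}{J_i-J_{i-1}},$$
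with a sign which depends only on the orientation of the chart. So the difference quotients for $i=1$ and $i=2$ are equal. As the $J_i$ were arbitrary, $\overline K^\lambda$ is affine. \qed

Lemma \ref{lem:annulus} and Propositions \ref{prop:key} and \ref{prop:affine1} together give

\begin{theorem}\label{thm:oval}
For a $C^\infty$-generic oval, every $C^1$ first integral of the billiard map is locally constant. In particular, every invariant $C^1$ function on the phase cylinder is constant.
\end{theorem}

\begin{corollary}
The billiard map of a generic oval commutes with no nontrivial area-preserving flow of $M$ generated by a $C^1$ vector field.
\end{corollary}
\Proof
Let $Y$ generate such a flow. The form $i_Y\Omega$ is closed and $T$-invariant. Its integral over a circle $\xi=\mbox{const}$ is, up to sign, the rate at which the flow changes the area below this circle. This rate is zero, since the area is finite and preserved. So $i_Y\Omega=dI$. The function $I\circ T-I$ is constant, and it vanishes because $T$ has periodic orbits. By Theorem \ref{thm:oval}, $Y=0$. \qed

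The regularity in Theorem \ref{thm:oval} cannot be lowered to Lipschitz, as an easy consequence of Lazutkin's theorem shows.

\begin{prop}
The billiard map of every smooth oval has a nonconstant Lipschitz first integral defined on all of $M$.
\end{prop}
\Proof
By \cite{laz} (see also \cite{kp}), there are a smooth embedding $E:\T\times[a,b]\to M$ and a closed set $\Lambda\subset(a,b)$ of positive measure such that the curves $E(\T\times\{y\})$, $y\in\Lambda$, are invariant and go around the cylinder. Put $I(E(x,y))=|\Lambda\cap[a,y]|$, and extend $I$ by constants to both ends of $M$. This function is Lipschitz and nonconstant. It is constant on each of these curves and on each component of the complement of their union, and all these sets are invariant. \qed

\subsection{Invariant Tori in Any Dimension}

Now $n\geq1$ is arbitrary. We call a chart regular if $B$ has centre $0$ and rational radius, and $\Gamma$ extends to an embedding $\T^n\times\overline B\to M$ of class $C^{3,1}$ with $\Gamma^*\Omega=\sum dJ_i\wedge d\phi_i$. In a regular chart $\omega$ is Lipschitz, and $X_K=(\partial_JK,-\partial_\phi K)$.

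\begin{lemma}\label{lem:arnold}
Suppose that $T$ has $n$ smooth first integrals in involution on an open set, and that their differentials are independent along a compact component of a common level set. Then $T$ has a regular chart.
\end{lemma}
\Proof
Let $T^N$ preserve the integrals. By the Liouville--Arnold theorem \cite{arnold}, the component has a neighbourhood $V$ with action-angle coordinates $(\phi,J)$. We may assume that the tori $J=\mbox{const}$ are components of distinct level sets. Since $m(M)$ is finite, $T^q(V)$ meets $V$ for some multiple $q$ of $N$. Then $T^q$ maps one of these tori to itself, and so also all the nearby ones. There $T^q$ is symplectic and preserves $J$. Hence it commutes with the flows of the $J_i$ and has the form (\ref{eq:chart}). It remains to translate $J$ and to shrink its range. \qed

The proof of the next lemma is the classical argument for the completeness of the rulings of a developable hypersurface \cite{hn}.

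\begin{lemma}\label{lem:lagr}
Let $S$ be a manifold of dimension $n\geq1$, and let $L\subset T^*S$ be a compact Lagrangian submanifold of class $C^3$, without boundary. Then the projection $L\to S$ has rank $n$ at some point.
\end{lemma}
\Proof
Suppose that the maximal rank is $r<n$, and let $L'\subset L$ be the open set where it is attained. A small neighbourhood in $L$ of a point $z_0=(x_0,\xi_0)\in L'$ projects, with connected fibres, onto an $r$-dimensional submanifold $N\subset S$. On this neighbourhood $\xi\,dx=du$. The function $u$ is constant along the fibres, so it is a function on $N$. Comparing dimensions, we see that near $z_0$ the manifold $L$ coincides with
$$\Lambda=\{(x,\xi):\ x\in N,\ \xi|_{T_xN}=du(x)\}.$$
The projection has rank $r$ at every point of $\Lambda$, and $\Lambda$ contains a half-line $z_t=(x_0,\xi_0+t\eta)$, $t\geq0$, with $\eta\neq0$ conormal to $N$.

Suppose that $L$ and $\Lambda$ coincide near $z_t$ for all $t\in[0,t_1)$. Then $z_{t_1}\in L$, and the two manifolds have the same tangent space at this point. Hence $z_{t_1}\in L'$, and near it $L$ coincides with a manifold $\Lambda'$ built in the same way from a pair $(N',u')$. Since $\Lambda'=\Lambda$ near $z_t$ for $t$ slightly less than $t_1$, the germs of $(N',du')$ and $(N,du)$ at $x_0$ are equal. So $L$ and $\Lambda$ also coincide near $z_{t_1}$. It follows that $L$ contains the whole half-line, against compactness. \qed

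Fix $B$ and integers $q$ and $R$. Let $Z$ be the set of pairs $(\Gamma,\omega)$, where $\Gamma:\T^n\times\overline B\to{\cal L}$ is a symplectic map of $C^{3,1}$ norm at most $R$ and $\omega:\overline B\to\T^n$ is $R$-Lipschitz. It is compact in the $C^3\times C^0$ topology, and equation (\ref{eq:chart}) defines a closed subset of ${\cal C}\times Z$. Let ${\cal R}_2$ be the residual set on which Lemma \ref{lem:fort} applies for all $B$, $q$ and $R$.

Let $h\in{\cal R}_2$ have a regular chart $(\Gamma,\omega)$, and let $h_k\to h$. We obtain pairs $(\Gamma_k,\omega_k)\to(\Gamma,\omega)$ which satisfy (\ref{eq:chart}) for $T_k$. Since embeddings form an open set, they are regular charts of $h_k$ for large $k$. Their coordinates $(\phi^k,J^k)$ converge to $(\phi,J)$ in $C^1$ near each torus $L_J$, $J\in B$. From $T_k^q=T^q\circ\Phi_k$ we get, on such a torus,
\begin{equation}\label{eq:inv}
J^k\circ T^q=J^k\circ\Phi_k^{-1},\qquad
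\phi^k\circ T^q=(\phi^k+\omega_k(J^k))\circ\Phi_k^{-1}.
\end{equation}

We first apply Poincar\'e's argument on resonant tori (see \cite{koz}).

\begin{prop}\label{prop:iso}
If $h\in{\cal R}_2$, then every regular chart is isochronous.
\end{prop}
\Proof
Otherwise some coordinate of $\omega$ takes a rational value. So there are $J_0\in B$ and $l\in\Z^n\setminus\{0\}$ with $l\cdot\omega(J_0)=0$ in $\T$. For every smooth $g:\T\to\R$, the signed measure $\mu=g(l\cdot\phi)\,d\phi$ on $L_{J_0}$ is $T^q$-invariant.

Let $h_k$ tend to $h$ in a direction $\lambda$. The first identity in (\ref{eq:inv}) gives
$$\int(J^k\circ\Phi_k^{-1}-J^k)\,d\mu=0 .$$
Dividing by $s_k$ and using (\ref{eq:diff}), we obtain $\int\partial_\phi K^\lambda\,d\mu=0$. After an integration by parts this reads
$$\int_{\T^n}K^\lambda(\Gamma(\phi,J_0))\,g'(l\cdot\phi)\,d\phi=0 .$$
As $g$ is arbitrary, the mean of $K^\lambda$ over the hypersurface $H_c=\{l\cdot\phi=c\}$ of $\T^n$ does not depend on $c$. In particular, $\overline K^\lambda(J_0)$ is the mean of $K^\lambda$ over $H_0$.

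This holds for all $\lambda$. Hence $\sigma_{J_0}$ is carried by $\bigcup_{j<q}P_{j,J_0}(H_0)$, a compact set of Lebesgue measure zero. By (\ref{eq:lower}), this set contains $P_{0,J_0}(\T^n)$. So $P_{0,J_0}$ has rank less than $n$ everywhere, which contradicts Lemma \ref{lem:lagr} for $L_{J_0}\subset T^*\partial Q$. \qed

\begin{prop}\label{prop:affine2}
Let $h\in{\cal R}_2$. For any regular chart, all the functions $\overline K^\lambda$ are affine.
\end{prop}
\Proof
Take $h_k\in{\cal R}_2$ tending to $h$ in the direction $\lambda$. By Proposition \ref{prop:iso}, applied to $h$ and to the $h_k$, both $\omega$ and the $\omega_k$ are constant. Write $\omega_k=\omega+\epsilon_k$ and, near a given torus $L_J$, $\phi^k=\phi+u_k$, where $\epsilon_k$ and $u_k$ take values in $\R^n$ and tend to zero. The second identity in (\ref{eq:inv}) becomes
$$u_k\circ T^q-u_k=\epsilon_k+(\phi^k\circ\Phi_k^{-1}-\phi^k)\quad\mbox{on }L_J .$$
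All the terms are small, so this is an equality in $\R^n$. The left side has mean zero for the $T^q$-invariant measure $d\phi$. Integrating and using (\ref{eq:diff}), we find
$$\lim_{k\to\infty}\frac{\epsilon_k}{s_k}=\int_{L_J}\partial_JK^\lambda\,d\phi=\nabla\overline K^\lambda(J).$$
The sequence $\epsilon_k/s_k$ does not depend on $J$, so $\nabla\overline K^\lambda$ is constant. \qed

By Propositions \ref{prop:key}, \ref{prop:iso} and \ref{prop:affine2}, a table in ${\cal R}_2$ has no regular chart. With Lemma \ref{lem:arnold} we conclude

\begin{theorem}\label{thm:tori}
For a $C^\infty$-generic table in $\R^{n+1}$, $n\geq1$, no open subset of the phase space carries $n$ smooth first integrals in involution which are independent along a compact component of a common level set. In particular, no nonempty open set is smoothly fibred by Lagrangian tori invariant under an iterate of the billiard map.
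\end{theorem}

\section{Final remarks}

The tables in Treschev's problem form a meagre set, whatever the period and the frequencies. For an oval, a $C^1$ conjugacy between an iterate of $T$ and a rotation of a disc gives a $C^1$ integral, the squared radius. In higher dimensions, a smooth symplectic conjugacy to a product of rotations gives $n$ integrals in involution.

Two questions remain open here. For $n\geq2$ we have excluded complete families of integrals, but not a single smooth integral. Our method needs angle variables, and one integral alone does not provide them.

For ovals, we have not excluded an annulus without periodic points whose invariant curves are merely continuous, or which has no invariant curves inside. The impacts of such a region need not pile up anywhere, so Proposition \ref{prop:key} does not apply. A $C^\infty$ closing lemma for convex billiards would exclude these annuli and would imply Theorem \ref{thm:oval}. We do not know whether it holds.

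\end{document}
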